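\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{thm}{section}
\numberwithin{equation}{section}

\newcommand{\Real}{\mathbb R}
\newcommand{\Com}{\mathbb C}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\abs}[1]{\vert#1\vert}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\F}{\mathcal F}
\newcommand{\Hi}{\mathcal H}
\newcommand{\T}{\mathcal T}
\newcommand{\Om}{\Omega}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title[A direct proof of $q$-hypercontractivity]
{A direct proof of hypercontractivity on the $q$-Araki-Woods algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lee and Ricard showed that the $q$-Ornstein-Uhlenbeck semigroup of a
$q$-Araki-Woods algebra is hypercontractive from $L^p$ to $L^2$ exactly when
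the generator of the deformation is bounded, and they estimated the time
uniformly in $q$. We give a short proof of their theorem, with an explicit
constant, by working directly on the Fock space. It needs no matrix model,
convexity inequality, central limit theorem or ultraproduct.
\end{abstract}

\maketitle

\section{Introduction}

The prototype of the results discussed here is Nelson's theorem \cite{Ne} on the
Ornstein-Uhlenbeck semigroup $P^1_t$ of a gaussian measure.

\begin{thm}[Nelson, 1973]
Let $1<p<r<\infty$. Then $P^1_t$ is a contraction from $L^p$ to $L^r$ exactly
when $e^{-2t}\le \frac{p-1}{r-1}$.
\end{thm}

Carlen and Lieb \cite{CL} found the same time for fermions, and Biane \cite{Bi}
for the $q$-gaussians of Bo\.zejko and Speicher \cite{BS}. In these cases the
vacuum state is a trace. The $q$-Araki-Woods algebras \cite{Sh,Hi} are
non-tracial deformations which depend on an orthogonal group $U_t=A^{it}$. For
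their $q$-Ornstein-Uhlenbeck semigroup $P^q_t$ (see section \ref{sec-prelim}),
the main theorem of \cite{LR} reads as follows.

\begin{thm}[Lee and Ricard, 2011]\label{thm-main}
There is a universal constant $C>0$ with the following property. Let
$-1\le q<1$ and $1<p<2$. If $A$ is bounded, then
$$e^{-2t}\le C\norm{A}^{1-\frac2p}(p-1)\quad\Longrightarrow\quad
\norm{P^q_t}_{L^p\to L^2}\le1 .$$
If $A$ is unbounded, then $\norm{P^q_t}_{L^p\to L^2}=\infty$ for all $t\ge0$.
\end{thm}

The proof in \cite{LR} is an induction on the number of generators of Nou's
twisted baby Fock model \cite{N06}. It relies on the convexity inequality of
Ball, Carlen and Lieb \cite{BCL} and on an asymmetric variant of it. The estimate
is then carried to the Fock space by Speicher's central limit theorem \cite{Sp},
a truncation and an ultraproduct, and a second ultraproduct removes the assumption
that $A$ is almost periodic. Bikram and Mohanta \cite{BM} later studied mixed
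$q$-Araki-Woods algebras. Recently Wu \cite{Wu} found the exact time for
$1<p\le2\le r<\infty$ and $-1<q<1$, with the algebra embedded symmetrically in its
$L^p$ spaces. That proof starts from a sharp logarithmic Sobolev inequality on
$\mathbb M_2$, and it also passes through the baby Fock model and the central limit
theorem.

We prove Theorem \ref{thm-main} with $C=\frac13$ and without any approximating
model. On the polynomials in each $L^r$ we define a Hilbertian norm, equal to the
usual one when $r=2$. These norms are invariant under taking adjoints, and the Wick
formula shows that they satisfy H\"older's inequality. Therefore they dominate the
$L^r$ norm when $r$ is an even integer, and interpolation and duality finish the
proof. We take for granted only the construction of the algebra and the semigroup,
the formula for the modular operator, and H\"older's inequality and interpolation
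for non-commutative $L^p$ spaces. No earlier hypercontractivity theorem is used, not
even Nelson's. The method does not give the exact times of \cite{Bi,Wu} for general
exponents.

Several ingredients have precedents. Bounding even moments by a product formula and
the Cauchy-Schwarz inequality is classical for gaussians (see
\cite[Chapter 2]{NP}). Bo\.zejko \cite{Bo} and Nou \cite{N04} used the Wick formula
to bound operator norms, with constants that blow up as $\abs q\to1$; see also
Kr\'olak \cite{Kr}. For $q=1$ and constant weights, Lemma \ref{lem-split} is dual to
an inequality for Wick products due to Kuo, Sait\^o and Stan \cite{KSS}; see also
\cite{LS}. What we add is the choice of norms and the H\"older inequality of Lemma
\ref{lem-holder}, whose constant is $1$ for all $q$ and $A$.

Section \ref{sec-prelim} fixes the notation and lists the facts we quote. Section
\ref{sec-even} treats even exponents, and section \ref{sec-interp} deduces the first
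half of Theorem \ref{thm-main}. The second half is proved in section
\ref{sec-one} by testing on a single vector.

\section{$q$-Araki-Woods algebras and their $L^p$ spaces}\label{sec-prelim}

Fix $-1\le q<1$, a real Hilbert space $H_\Real\ne0$ and a strongly continuous
orthogonal group $(U_t)$ on it. On the complexification $H_\Com$ we have
$U_t=A^{it}$ with $A$ positive, self-adjoint and injective. The conjugation
$f\mapsto\bar f$ commutes with $U_t$, so it intertwines $A$ and $A^{-1}$. In
particular $\norm{A^{-1}}=\norm A\in[1,\infty]$. Let $\Hi$ be the completion of
$H_\Com$ for
$$\la f,e\ra=\Big\la\frac{2A}{1+A}f,e\Big\ra_{H_\Com}.$$
Inner products are linear in the first variable. The subspace
$\Hi_0=\bigcup_{R>1}1_{[1/R,R]}(A)H_\Com$ is dense in $\Hi$. It is stable under
conjugation and under $g(A)$ for $g$ continuous on $(0,\infty)$. If $A$ is bounded,
then $\Hi_0=\Hi$.

We write elementary tensors as words $f_1\cdots f_n$, the empty word being the vacuum
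$\Om$. In the $q$-Fock space $\F_q(\Hi)$ of \cite{BS}, words of different lengths are
orthogonal and
\begin{equation}\label{eq-inner}
\la f_1\cdots f_n,e_1\cdots e_n\ra
=\sum_{\pi\in S_n}q^{i(\pi)}\prod_{k=1}^n\la f_{\pi(k)},e_k\ra ,
\end{equation}
where $i(\pi)$ counts inversions. Let $\T\subset\F_q(\Hi)$ be the dense subspace
spanned by the words with letters in $\Hi_0$. Under concatenation it is the tensor
algebra of $\Hi_0$ if $q>-1$, and the exterior algebra if $q=-1$. For a linear map
$T$, let $\F(T)$ apply $T$ to each letter. Since $T^{\otimes n}$ commutes with
permutations, $\F(T)$ is a contraction if $T$ is.

The creation operators $\ell(f):\xi\mapsto f\xi$ are bounded, and the $q$-Araki-Woods
algebra is
$$\Gamma_q=\{\ell(f)+\ell(f)^*:f\in H_\Real\}''.$$
The vector $\Om$ is cyclic and separating for $\Gamma_q$, and we put
$\tau_q(x)=\la x\Om,\Om\ra$. The $q$-Ornstein-Uhlenbeck semigroup on $\Gamma_q$ is
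determined by $P^q_t(x)\Om=\F(e^{-t})x\Om$ \cite{BKS,Hi}.

Let $L^p=L^p(\Gamma_q)$ be Haagerup's spaces (see \cite{JX,PX}), and let $D\in L^1$ be
the density of $\tau_q$. Thus $\tau_q(x)=\tr(xD)$ and
$\norm{xD^{1/2}}_2=\norm{x\Om}$. As in \cite{LR}, $\norm{P^q_t}_{L^p\to L^2}$ is the
norm of the densely defined map
$$xD^{\frac1p}\longmapsto P^q_t(x)D^{\frac12},\qquad x\in\Gamma_q .$$
By Kosaki's theorem \cite{Ko}, the spaces $L^r$, embedded in $L^1$ by
$a\mapsto aD^{1-1/r}$, form a complex interpolation scale with equality of norms. We
use it in the following form. Let $1<r_0,r_1<\infty$, $0\le\theta\le1$ and
$\frac1r=\frac{1-\theta}{r_0}+\frac\theta{r_1}$. If $F(z)=\sum_nc_n^zx_n$ is a finite sum
with $c_n>0$ and $x_n\in\Gamma_q$, then
\begin{equation}\label{eq-interp}
\norm{F(\theta)D^{\frac1r}}_r\le
\max_{j=0,1}\ \sup_{\operatorname{Re}z=j}\norm{F(z)D^{\frac1{r_j}}}_{r_j}.
\end{equation}

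The first half of Theorem \ref{thm-main} will be obtained in this form.

\begin{thm}\label{thm-if}
Let $A$ be bounded, $1<p<2$ and $e^{-2t}\le\frac13\norm A^{1-\frac2p}(p-1)$. Then
$$\norm{P^q_t(x)\Om}\le\norm{xD^{\frac1p}}_p,\qquad x\in\Gamma_q .$$
\end{thm}

It remains to recall the modular theory. The modular operator $\Delta$ of $\Om$
satisfies
\begin{equation}\label{eq-modular}
\Delta^z\xi=\F(A^{-z})\xi,\qquad \xi\in\T,\ z\in\Com ;
\end{equation}
see \cite{Sh,Hi}, or \cite{CdSL} for a treatment that includes $q=-1$. As for any
faithful normal state, $\norm{x^*\Om}=\norm{\Delta^{1/2}x\Om}$ for $x\in\Gamma_q$.
Moreover, if $x$ is entire analytic for the modular group $\sigma$ and $s\ge0$, then
$D^sx=\sigma_{-is}(x)D^s$ and $\sigma_{-is}(x)\Om=\Delta^sx\Om$.

\section{Weighted Fock norms and hypercontractivity for even exponents}
\label{sec-even}

\subsection{Wick words and weighted norms}

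For $\xi\in\T$, let $\ell(\xi)$ be left concatenation by $\xi$. Let $S$ be the
antilinear map $f_1\cdots f_n\mapsto\bar f_n\cdots\bar f_1$, and define
$\delta:\T\to\T\otimes\T$ by
$$\delta(f_1\cdots f_n)=\sum_{I\subseteq\{1,\dots,n\}}
q^{\#\{(i,j)\in I\times I^c\,:\,i>j\}}\,f_I\otimes f_{I^c},$$
where $f_I$ is the subword indexed by $I$. We abbreviate
$\delta\xi=\sum\xi'\otimes\xi''$. Grouping the permutations in \eqref{eq-inner}
according to $I=\pi(\{1,\dots,k\})$ shows that $\delta$ is the adjoint of
concatenation (so it is well defined for $q=-1$ too):
\begin{equation}\label{eq-adjoint}
\la\xi,\eta\zeta\ra=\la\delta\xi,\eta\otimes\zeta\ra,
\qquad\text{that is,}\qquad
\ell(\eta)^*\xi=\sum\la\xi',\eta\ra\,\xi'' .
\end{equation}
In this notation the Wick words (\cite{BKS}, see also \cite{N04}) are
\begin{equation}\label{eq-wick}
W(\xi)=\sum\ell(\xi')\,\ell(S\xi'')^*,\qquad\xi\in\T .
\end{equation}
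Clearly $W(\xi)\Om=\xi$, $W(\xi)^*\Om=S\xi$ and $W(\xi)\T\subseteq\T$.

For completeness we recall why $W(\xi)\in\Gamma_q$. Let $f\in\Hi_0$ and
$c=\ell(\bar f)^*$. Then $W(f)=\ell(f)+c$ lies in $\Gamma_q$, and it is entire analytic
by \eqref{eq-modular}. Writing $\abs{\xi'}$ for the length of $\xi'$, we get from the
definition of $\delta$ and \eqref{eq-adjoint}
\begin{gather*}
\delta(f\xi)=\sum\big(f\xi'\otimes\xi''+q^{\abs{\xi'}}\xi'\otimes f\xi''\big),\\
c\,\ell(\xi')=q^{\abs{\xi'}}\ell(\xi')c+\ell(c\xi'),\qquad
(c\otimes1)\delta=\delta c .
\end{gather*}
Hence $W(f\xi)=W(f)W(\xi)-W(c\xi)$, and by induction each $W(\xi)$ is an entire
analytic element of $\Gamma_q$. As $\Om$ is separating, it follows that for $s\ge0$
\begin{equation}\label{eq-rules}
\begin{gathered}
W(\xi)^*=W(S\xi),\qquad W(\xi)W(\eta)=W\big(W(\xi)\eta\big),\\
D^sW(\xi)=W(\Delta^s\xi)D^s .
\end{gathered}
\end{equation}

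By a \emph{weight} we mean a continuous function $g>0$ of a variable
$\lambda\in(0,\infty)$. It defines a Hilbertian norm on $\T$,
$$\norm\xi_g=\norm{M_g\xi},\qquad M_g=\F\big(g(A^{-1})^{\frac12}\big).$$
The operators $M_g$ are symmetric, $M_gM_h=M_{gh}$, $\Delta^s=M_{\lambda^{2s}}$ and
$M_gS=SM_{g(1/\lambda)}$. Since $\norm{S\xi}=\norm{\Delta^{1/2}\xi}$, we obtain
\begin{equation}\label{eq-weights}
\begin{gathered}
\sup_{\norm\zeta_{1/g}\le1}\abs{\la\xi,\zeta\ra}=\norm\xi_g,\\
\norm{\Delta^s\xi}_g=\norm\xi_{\lambda^{2s}g},\qquad
\norm{S\xi}_g=\norm\xi_{\lambda g(1/\lambda)} .
\end{gathered}
\end{equation}
The weights we need are
$$[s]=\int_0^s\lambda^\theta\,d\theta,\qquad k_s=\frac{[1-s]}{[s]},\qquad 0<s<1 .$$
Note that $k_{1/2}=1$, $k_{1-s}=1/k_s$ and
\begin{equation}\label{eq-add}
[s+u]=[s]+\lambda^s[u].
\end{equation}
Replacing $\lambda$ by $1/\lambda$ turns $[s]$ into $\lambda^{-s}[s]$, so
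\eqref{eq-weights} gives
\begin{equation}\label{eq-flip}
\norm{\Delta^sS\xi}_{[u]/[s]}=\norm\xi_{\lambda^{1-s-u}[u]/[s]} .
\end{equation}

\subsection{Main estimates}

Our goal is the following inequality. By \eqref{eq-add}, the weight in it is
$k_{1/r}=1+\lambda^{1/r}+\dots+\lambda^{(r-2)/r}$, which reduces to Nelson's constant
$r-1$ at $\lambda=1$.

\begin{thm}\label{thm-even}
For every even integer $r\ge2$ and every $\xi\in\T$,
$$\norm{W(\xi)D^{\frac1r}}_r\le\norm\xi_{k_{1/r}} .$$
\end{thm}

We need two lemmas. The first says that a weight can be shared between the two legs of
$\delta\xi$.

\begin{lem}\label{lem-split}
For all weights $g,h$ and all $\xi\in\T$,
$$\norm{(M_g\otimes M_h)\delta\xi}\le\norm\xi_{g+h},$$
where the norm on the left is that of the Hilbert space $\F_q(\Hi)\otimes\F_q(\Hi)$.
\end{lem}

\begin{proof}
Let $\iota_1,\iota_2$ be the two inclusions of $\Hi$ in $\Hi\oplus\Hi$. The map
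$$j:\T\otimes\T\to\F_q(\Hi\oplus\Hi),\qquad
j(\eta\otimes\zeta)=\big(\F(\iota_1)\eta\big)\big(\F(\iota_2)\zeta\big)$$
is isometric. Indeed, the two copies of $\Hi$ are orthogonal, so only permutations that
preserve both blocks of letters contribute to \eqref{eq-inner}, and these have no
inversions between the blocks. Put
$V=\iota_1g(A^{-1})^{1/2}+\iota_2h(A^{-1})^{1/2}$ on $\Hi_0$. By \eqref{eq-inner} and
\eqref{eq-adjoint} we have $\norm{\F(V)\xi}=\norm\xi_{g+h}$ and
$$\la\F(V)\xi,j(\eta\otimes\zeta)\ra=\la\xi,(M_g\eta)(M_h\zeta)\ra
=\la(M_g\otimes M_h)\delta\xi,\eta\otimes\zeta\ra .$$
Thus $(M_g\otimes M_h)\delta\xi=j^*\F(V)\xi$, and $j^*$ is a contraction.
\end{proof}

For $0<s<1$ and $a=W(\xi)D^s\in L^{1/s}$ with $\xi\in\T$, we set
$$N_s(a)=\norm\xi_{k_s}.$$
This makes sense because $a$ determines $\xi$. The second lemma is H\"older's inequality
for these norms.

\begin{lem}\label{lem-holder}
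Let $s,u>0$ with $s+u<1$, and let $a\in W(\T)D^s$, $b\in W(\T)D^u$. Then
$$N_s(a^*)=N_s(a)\qquad\text{and}\qquad N_{s+u}(ab)\le N_s(a)N_u(b).$$
\end{lem}

\begin{proof}
Write $a=W(\xi)D^s$ and $b=W(\eta)D^u$. By \eqref{eq-rules},
$$a^*=W(\Delta^sS\xi)D^s,\qquad ab=W\big(W(\xi)\Delta^s\eta\big)D^{s+u}.$$
So the first assertion is \eqref{eq-flip} with $1-s$ in place of $u$. Put $v=1-s-u$.
Since $k_v=1/k_{s+u}$, the second assertion amounts to
\begin{equation}\label{eq-tri}
\abs{\la W(\xi)\Delta^s\eta,\zeta\ra}\le
\norm\xi_{k_s}\norm\eta_{k_u}\norm\zeta_{k_v},\qquad\zeta\in\T .
\end{equation}
From \eqref{eq-wick}, \eqref{eq-adjoint} and
$\delta\Delta^s=(\Delta^s\otimes\Delta^s)\delta$ we get
\begin{equation}\label{eq-triangle}
\begin{aligned}
\la W(\xi)\Delta^s\eta,\zeta\ra
&=\sum\la\ell(S\xi'')^*\Delta^s\eta,\ell(\xi')^*\zeta\ra\\
&=\sum\la\eta',\Delta^sS\xi''\ra\,\la\Delta^s\eta'',\zeta''\ra\,\la\xi',\zeta'\ra .
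\end{aligned}
\end{equation}
By \eqref{eq-weights} and \eqref{eq-flip}, these three pairings satisfy, for arbitrary
arguments in $\T$,
\begin{align*}
\abs{\la\eta',\Delta^sS\xi''\ra}
&\le\norm{\xi''}_{\lambda^v[u]/[s]}\ \norm{\eta'}_{[s]/[u]},\\
\abs{\la\Delta^s\eta'',\zeta''\ra}
&\le\norm{\eta''}_{\lambda^s[v]/[u]}\ \norm{\zeta''}_{\lambda^s[u]/[v]},\\
\abs{\la\xi',\zeta'\ra}
&\le\norm{\zeta'}_{[s]/[v]}\ \norm{\xi'}_{[v]/[s]} .
\end{align*}
Each of the six legs $\xi',\xi'',\dots,\zeta''$ ranges over a finite dimensional space.
Choose in each space an orthonormal basis for the norm just assigned to that leg. Then the
three pairings are given by contractive matrices $C_1,C_2,C_3$. If $X,Y,Z$ are the
coefficient matrices of $\delta\xi,\delta\eta,\delta\zeta$, then \eqref{eq-triangle} equals
$\Tr(XC_1YC_2Z^*C_3)$. Its modulus is therefore at most the product of the Hilbert-Schmidt
norms of $X$, $Y$ and $Z$. By \eqref{eq-add}, the weights on the two legs of $\delta\xi$,
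$\delta\eta$ and $\delta\zeta$ add up to
$$\frac{[v]+\lambda^v[u]}{[s]}=k_s,\qquad
\frac{[s]+\lambda^s[v]}{[u]}=k_u,\qquad
\frac{[s]+\lambda^s[u]}{[v]}=k_v .$$
So Lemma \ref{lem-split} bounds the three Hilbert-Schmidt norms by $\norm\xi_{k_s}$,
$\norm\eta_{k_u}$ and $\norm\zeta_{k_v}$, which proves \eqref{eq-tri}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-even}]
Let $a=W(\xi)D^{1/r}$, and let $b=\cdots aa^*a$ be the alternating product with $r/2$
factors, so that $b^*b=(a^*a)^{r/2}$. Since $k_{1/2}=1$, Lemma \ref{lem-holder} gives
\[\norm a_r^{r/2}=\norm b_2=N_{1/2}(b)\le N_{1/r}(a)^{r/2}.\qedhere\]
\end{proof}

\section{Extension by complex interpolation}\label{sec-interp}

Assume that $A$ is bounded. For a constant weight $K$ we have
$\norm\xi_K^2=\sum_nK^n\norm{\xi_n}^2$, where $\xi_n$ is the component of $\xi$ of length
$n$. For even $r$ we have $k_{1/r}(A^{-1})\le k_{1/r}(\norm A)$. Since $\F$ preserves
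contractions, Theorem \ref{thm-even} yields
\begin{equation}\label{eq-scalar}
\norm{W(\xi)D^{\frac1r}}_r\le\norm\xi_K\qquad
\text{if $r$ is even and }K\ge\sum_{j=0}^{r-2}\norm A^{\frac jr}.
\end{equation}
In particular, any $K\ge(r-1)\norm A^{1-2/r}$ will do.

\begin{proof}[Proof of Theorem \ref{thm-if}]
Let $r>2$ be the conjugate exponent of $p$. The hypothesis on $t$ reads
$e^{2t}\ge3(r-1)\norm A^{1-2/r}$. Choose even integers $2\le r_0\le r<r_1=r_0+2$, write
$\frac1r=\frac{1-\theta}{r_0}+\frac\theta{r_1}$, and put
$$K_j=e^{2t}\norm A^{\frac2r-\frac2{r_j}},\qquad j=0,1 .$$
Then $K_0^{1-\theta}K_1^\theta=e^{2t}$. Also $K_j\ge(r_j-1)\norm A^{1-2/r_j}$, because
$r_j-1\le r+1\le3(r-1)$. Given $\xi\in\T$, let
$$F(z)=\sum_nK_0^{-\frac{n(1-z)}2}K_1^{-\frac{nz}2}\,W(\xi_n),\qquad
y=F(\theta)=W\big(\F(e^{-t})\xi\big).$$
By \eqref{eq-scalar}, $\norm{F(z)D^{1/r_j}}_{r_j}\le\norm\xi$ when
$\operatorname{Re}z=j$. Hence $\norm{yD^{1/r}}_r\le\norm\xi$ by \eqref{eq-interp}. For
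$x\in\Gamma_q$, H\"older's inequality now gives
$$\abs{\la P^q_t(x)\Om,\xi\ra}=\abs{\tau_q(y^*x)}
=\big|\tr\big((yD^{\frac1r})^*\,xD^{\frac1p}\big)\big|
\le\norm\xi\,\norm{xD^{\frac1p}}_p .$$
Since $\T$ is dense in $\F_q(\Hi)$, the theorem follows.
\end{proof}

\section{1-particle estimate}\label{sec-one}

We now allow $A$ to be unbounded. The next result contains the second half of Theorem
\ref{thm-main} and so completes its proof. It also shows that the power of $\norm A$ in the
first half cannot be improved.

\begin{thm}\label{thm-onlyif}
For $1<p<2$ and $t\ge0$ we have
$$\norm{P^q_t}_{L^p\to L^2}\ge e^{-t}\norm A^{\frac1p-\frac12},$$
including the case $\norm A=\infty$.
\end{thm}

\begin{proof}
Let $s=\frac1p-\frac12$ and $0<R<\norm A=\norm{A^{-1}}$. There is $f\in\Hi_0$ in the range
of $1_{(0,1/R]}(A)$ with $\norm f=1$. By \eqref{eq-rules} and H\"older's inequality,
$$\norm{W(f)D^{\frac1p}}_p=\norm{D^s\,W(A^sf)D^{\frac12}}_p
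\le\norm{D^s}_{1/s}\,\norm{A^sf}\le R^{-s}.$$
On the other hand $\norm{P^q_t(W(f))\Om}=e^{-t}$. Now let $R$ increase to $\norm A$.
\end{proof}

\begin{rem}
Suppose that the conjugate exponent $r=2n$ of $p$ is even. Then \eqref{eq-scalar} and the
duality step of section \ref{sec-interp} give $\norm{P^q_t}_{L^p\to L^2}\le1$ as soon as
$e^{2t}\ge\sum_{j=0}^{r-2}\norm A^{j/r}$. For large $\norm A$ this sum is smaller than
$\frac{r-1}2\norm A^{1-2/r}$, which Theorem 5.2 in the arXiv version of \cite{LR} states as
a lower bound for $e^{2t}$. The discrepancy comes from one step there, in which
$\sum_{k=0}^{n-1}\mu^{4k/n}$ is bounded below by $n\mu^{4-4/n}$; for $\mu\ge1$ this is an
upper bound. The expansion preceding that step gives the necessary condition
$e^{2t}\ge\sum_{k=0}^{n-1}\norm A^{2k/r}$, which matches our sufficient condition up to a
factor $2$. Theorem \ref{thm-main} does not depend on this point.
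\end{rem}

\end{document}
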